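\documentclass[aip,amsmath,amssymb,preprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\ym}{y_{\max}}

\begin{document}

\title{A proof of the solvable-unsolvable transition in digital memcomputing at high clause density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Digital memcomputing machines (DMMs) for 3-SAT stop finding solutions when the integration time step $\Delta t$ or the physical noise strength $\Gamma$ is too large. This transition has been observed in simulations and attributed to noise-induced chaos. Here, we prove that it exists, and locate it within constant factors, for random planted instances in which a variable occurs on average in a large number $d$ of clauses. Both kinds of noise act through one parameter, $\Lambda=d\,\Delta t\,(1+\Gamma\sqrt{\Delta t})$. For small $\Lambda$, the machine amplifies any small fixed bias toward the planted solution. It satisfies almost all clauses in $O(1/\Lambda)$ steps, and all of them when $d$ exceeds a constant times the logarithm of the number of variables. For large $\Lambda$, on the same instances and from the same initial voltages, it locks into a period-two oscillation that leaves a tenth of the clauses unsatisfied. The oscillation lasts for a time exponential in $d$, and forever if $\Gamma=0$. We also construct non-solving attractors whose Lyapunov exponents all equal $-\infty$. Chaos is therefore not necessary for failure, and in this regime a smaller time step always compensates for the physical noise.
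\end{abstract}

\maketitle

\begin{quotation}
A digital memcomputing machine turns a logical formula into a dynamical system that should come to rest at a solution. Simulations show that coarse time steps and noisy components can both prevent this, and that their effects are similar. We explain the similarity for formulas with many clauses per variable. Either kind of noise increases the distance that a variable travels in one step. While this distance is small, the variables drift in an orderly way to their correct values. When it is large, almost all of them overshoot together, and they repeat the overshoot at every later step.
\end{quotation}

\section{Introduction}

Digital memcomputing machines (DMMs) are dynamical systems in which the variables of a combinatorial problem are coupled to auxiliary memory variables~\cite{TD}. A widely studied example is the 3-SAT solver of Bearden, Pei, and Di Ventra~\cite{BPD}, which is usually integrated with the forward Euler method.

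Zhang and Di Ventra~\cite{ZD} found that the success rate of this solver collapses above a critical time step, and fitted the collapse with a directed percolation model. Nguyen \emph{et al.}~\cite{N} observed a similar collapse when noise is added to the memories. From Lyapunov exponents and power spectra, they associated both transitions with noise-induced chaos. They also saw the variables oscillate between $\pm1$ at very large time steps, though not under physical noise. They left open the analysis of the thermodynamic limit. Other studies have examined the time to solution under noise~\cite{PZD} and the dependence on the parameters of the machine~\cite{SZD}. These results on noise rest on simulations and physical analogies. To our knowledge, neither side of the transition has been proved, and its dependence on the clause density has not been derived.

In this paper we prove both sides at high clause density, with the two kinds of noise present together. For $N$ variables, $M$ clauses, and $d=3M/N$, the critical values are
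\[
\Delta t_c\asymp \frac1d,\qquad \Gamma_c\asymp\frac{1}{d\,\Delta t^{3/2}},
\]
where $\asymp$ denotes equality within constant factors. The unsolvable side holds for the hard ensemble of Barthel \emph{et al.}~\cite{B} with an uninformed random start. The solvable side needs an arbitrarily small fixed bias, either in the clauses or in the initial voltages. The mechanism of failure that we find is a rigid oscillation, and physical noise produces it too.

Several ingredients have precedents. Period-two orbits are familiar from synchronously updated networks~\cite{GO,MW} and Ising machines~\cite{OKH}. Removing atypical variables to leave a well-behaved core goes back to Alon and Kahale~\cite{AK}. Planted 3-SAT at high density has been analyzed rigorously for message passing~\cite{FMV} and local search~\cite{BS}. Our mean-field limit resembles systems of particles that interact through their ranks~\cite{R}. The main new steps are a sorting argument that handles the discontinuous rigidity term of the DMM, and a comparison argument that controls its noisy memories over long times. We do not use the continuous-time convergence statements of Ref.~\onlinecite{BPD}.

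Section~\ref{sec:methods} defines the model and our tools. Section~\ref{sec:results} states the main theorem, proves it for weak and for strong noise, and constructs the non-solving attractors. Section~\ref{sec:disc} discusses what remains open, and Sec.~\ref{sec:concl} concludes. Two lemmas are proved in the appendices.

\section{Methods}\label{sec:methods}

\subsection{DMM equations for 3-SAT}

Variable $n$ has a voltage $v_n\in[-1,1]$. Clause $m$ has a short-term memory $x_m\in[0,1]$ and a long-term memory $y_m\in[1,\ym]$, where $\ym=10^4M$. For a clause with variables $n_1,n_2,n_3$ and signs $q_1,q_2,q_3\in\{\pm1\}$, put
\[
\ell_i=q_iv_{n_i},\qquad u_i=(1-\ell_i)/2,\qquad C_m=\min_i u_i .
\]
The clause is satisfied if $C_m<1/2$. When we discuss the force on a variable $n$, we list $n$ first in each of its clauses. That force is~\cite{BPD,N}
\begin{gather}
F_n=\sum_{m\ni n}\big[x_my_m\,G_{n,m}+(1+\zeta y_m)(1-x_m)\,R_{n,m}\big],\\
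G_{n,m}=q_1\min(u_2,u_3),\qquad R_{n,m}=q_1u_1\,\one\{\ell_1\ge\max(\ell_2,\ell_3)\}.
\end{gather}
Here $G$ is the gradient-like term and $R$ is the rigidity term. At step $t=0,1,\dots$ the state is updated by
\begin{align}
v_n&\mapsto\Pi\big[v_n+\Delta t\,F_n\big],\\
x_m&\mapsto\Pi\big[x_m+\Delta t\,\beta(x_m+\epsilon)(C_m-\gamma)+sZ\big],\label{eq:x}\\
y_m&\mapsto\Pi\big[y_m+\Delta t\,\alpha(C_m-\delta)+sZ'\big],\label{eq:y}
\end{align}
where $\Pi$ clips each variable to its range.

We fix any $\alpha,\beta>0$, $\gamma,\delta\in(0,1/2)$, and $\epsilon,\zeta\in(0,1]$, and call these the machine parameters. This covers the values in both Ref.~\onlinecite{BPD} and Ref.~\onlinecite{N}. A single clause exerts a force of size at most $2y_m$.

\subsection{Physical noise, instances, and initial conditions}

As in Ref.~\onlinecite{N}, physical noise acts on the memories. The variables $Z,Z'$ are standard Gaussians, independent of each other and across clauses and steps. White noise of strength $\Gamma$ corresponds to $s=\Gamma\sqrt{\Delta t}$. Only $s$ enters the proofs, so other scalings with $\Delta t$ are covered as well. We assume $s\le M$ and write
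\begin{equation}
h=d\,\Delta t,\qquad \Lambda=h(1+s).
\end{equation}

The instances are those of Ref.~\onlinecite{B}. By symmetry, we take the planted solution to be $(1,\dots,1)$. The clauses are independent, and each has three distinct, uniformly random variables. Each sign pattern with $j$ negations has probability $p_j$, where $p_3=0$ and $p_0+3p_1+3p_2=1$. We assume that $p_2>0$ and that the clause bias
\[
b=\E q_1=p_0+p_1-p_2
\]
is nonnegative. The hard instances of Ref.~\onlinecite{B} have $b=0$.

The initial voltages are $v_n(0)=U_n-\frac12+\eta$, where the $U_n$ are independent and uniform on $[0,1]$. The number $\eta\in[0,1/4]$ is the initial bias, and $\eta=0$ is an uninformed start. The memories start from their usual values, disturbed by one noise increment:
\[
x_m(0)=\Pi[\tfrac12+sZ],\qquad y_m(0)=\Pi[1+sZ'].
\]

The quantities $d$, $\Delta t$, and $\Gamma$ may depend on $N$. ``With high probability'' (w.h.p.) and $o(1)$ refer to $N\to\infty$. The positive constants $c$ and $A$ may change from line to line, but they never depend on $N,d,\Delta t,\Gamma$, or $t$.

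\subsection{Concentration and mean-field analysis}

We first need the size of the long-term memory. Put
\[
\kappa_t=\min\{\ym,\ 1+\alpha t\Delta t+s\sqrt{t+1}\}\ \ge\ 1+s .
\]

\begin{lemma}\label{lem:y}
Let $\alpha\Delta t\le1/4$, allowing $\alpha=0$. Run Eq.~\eqref{eq:y} with a prescribed sequence $C(t)$. Suppose that either $C\equiv1$, or $C(0)=0$ and $C(t)$ alternates between $0$ and $1$ for $t\ge1$. Then
\[
\E y(t)\ge c\kappa_t,\qquad \E\exp\big[y(t)^2/(A\kappa_t^2)\big]\le2 .
\]
\end{lemma}

From now on we condition on the $U_n$. By the Glivenko--Cantelli theorem, we may assume that their empirical distribution function is uniformly within $o(1)$ of the uniform one. The data $\omega_m$ of the clauses (variables, signs, and noise) are then still independent and identically distributed.

For a given variable $n$, let $\langle\cdot\rangle$ be the mean over a clause conditioned to contain $n$. A \emph{test} at $n$ is a function $f(\omega)$ that vanishes unless the clause contains $n$, and that satisfies $\langle e^{|f|/A_0}\rangle\le2$ for a fixed constant $A_0\ge1$. Its deviation is
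\[
\dev f=\Big|\frac1d\sum_m f(\omega_m)-\langle f\rangle\Big| .
\]

\begin{lemma}\label{lem:core}
Fix $A_0$ and $\xi,\theta\in(0,1)$. There are $c,A,d_0$ such that the following holds for $d\ge d_0$. Prescribe a finite family of tests at each variable, and choose one of two definitions of a good variable:
\begin{enumerate}
\item[(i)] each family has at most $e^{cd}$ tests, and $n$ is good if all its deviations are at most $\xi$;
\item[(ii)] $n$ is good if a prescribed convex combination of its deviations is at most $\xi$.
\end{enumerate}
Prescribe also a set $S_0$ of at most $\theta N/200$ variables. Then w.h.p.\ there is a set $K$ of good variables, disjoint from $S_0$, with $|K|\ge(1-\theta)N$. At most $6\theta M$ clauses are not contained in $K$, and each $n\in K$ lies in at most $\theta d$ of them. If $S_0=\emptyset$ and $d\ge A\log N$, then w.h.p.\ we can take $K$ to be all variables.
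\end{lemma}

We call $K$ the \emph{core}, and we call a clause \emph{outer} if it is not contained in $K$.

Next we compute the mean force. Suppose that $v_n=V(U_n)$ for a nondecreasing function $V$, and let $\mu$ be the law of $V(U)$ for uniform $U$. An unnegated literal is at most $z$ with probability $\pi_+(z)=\mu([-1,z])$. For a negated literal the probability is $\pi_-(z)=\mu([-z,1])$. The probability $P_\pm(z)$ that $q_1=\pm1$ and $\ell_2,\ell_3\le z$ is therefore
\begin{equation}\label{eq:P}
P_+=p_0\pi_+^2+2p_1\pi_+\pi_-+p_2\pi_-^2,\qquad P_-=p_1\pi_+^2+2p_2\pi_+\pi_- .
\end{equation}
With $a=\pi_--\pi_+$, their difference is
\begin{equation}\label{eq:B}
B=P_+-P_-=b\,\pi_+^2+2p_1\pi_+a+p_2a^2 .
\end{equation}
Since $\min(u_2,u_3)=\frac12\int_{-1}^1\one\{\ell_2,\ell_3\le z\}\,dz$, we have $\langle G\rangle=g+o(1)$ and $\langle R\rangle=r(v_n)+o(1)$, where
\begin{equation}\label{eq:gr}
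g=\frac12\int_{-1}^1B(z)\,dz,\qquad r(v)=\frac{1-v}2P_+(v)-\frac{1+v}2P_-(-v).
\end{equation}
The errors are uniform in $V$ and $n$, because each condition $\ell_i\le z$ confines $U_{n_i}$ to an interval.

Two identities follow directly from Eq.~\eqref{eq:gr}:
\begin{align}
r(v)+r(-v)&=\tfrac{1-v}2B(v)+\tfrac{1+v}2B(-v),\label{eq:even}\\
r(v')-r(v)&=\tfrac{1-v'}2\big[P_+(v')-P_+(v)\big]+\tfrac{1+v}2\big[P_-(-v)-P_-(-v')\big]\nonumber\\
&\quad-\tfrac{v'-v}2\big[P_+(v)+P_-(-v')\big].\label{eq:diff}
\end{align}
For $v<v'$, all three brackets in Eq.~\eqref{eq:diff} lie in $[0,1]$.

\section{Results}\label{sec:results}

\subsection{Numerical and physical noise}

\begin{theorem}\label{thm:main}
\emph{(a) Solvable phase.} Fix the $p_j$ and $\eta$ with $b+\eta>0$. There are $\Lambda_0,A>0$ such that, if $\Lambda\le\Lambda_0$, the following holds at a deterministic step $T\le A/\Lambda$.
\begin{itemize}
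\item For every $\nu>0$ and $d\ge d_0(\nu)$, w.h.p.\ at most $\nu M$ clauses are unsatisfied.
\item For $d\ge A\log N$, w.h.p.\ all $v_n(T)\ge1/4$, so the instance is solved.
\end{itemize}
If $\Gamma=0$, one can take $\Lambda_0=2/(1+\zeta)$, however small the bias.

\emph{(b) Unsolvable phase.} There are $b_*,\Delta_*,\Lambda_1,d_0,c>0$, depending only on the machine parameters, with the following property. Suppose that $0\le b+\eta\le b_*$, $d\ge d_0$, $\Delta t\le\Delta_*$, and $\Lambda\ge\Lambda_1$. Then w.h.p.\ there is a set $K$ of at least $0.99N$ variables such that
\begin{equation}\label{eq:lock}
v_n(t)=(-1)^{t-1}\operatorname{sgn}v_n(0)\qquad(n\in K,\ 1\le t\le e^{cd}),
\end{equation}
and at least $M/10$ clauses are unsatisfied at each of these steps. If $\Gamma=0$, this holds for all $t\ge1$. A sufficiently small change of the initial voltages leaves the values in Eq.~\eqref{eq:lock} unchanged.
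\end{theorem}

For $0<b+\eta\le b_*$, both parts apply to the same instances and the same initial voltages. At a large fixed ratio $M/N$, the unsatisfied fraction then changes from nearly $0$ to at least $1/10$ as $\Lambda$ crosses $[\Lambda_0,\Lambda_1]$. At logarithmic density, the limiting success probability within the stated numbers of steps changes from $1$ to $0$.

Setting $\Gamma=0$ gives $\Delta t_c\asymp1/d$. Fixing instead a step with $d\,\Delta t\le\Lambda_0/2$ and increasing $\Gamma$ gives $\Gamma_c\asymp1/(d\,\Delta t^{3/2})$.

\subsection{Weak noise: the mean-field dynamics}\label{sec:mf}

In the solvable phase, the run ends before the drift of the memories matters. Let $X(t),Y(t)$ be the memories obtained with $\alpha=\beta=0$ and the same noise. They are independent of each other and of the formula, and $\E X(t)=1/2$ by symmetry. Put
\[
\bar y_t=\E Y(t),\quad k_t=\frac h2(1+\zeta\bar y_t),\quad \chi_t=\frac{\bar y_t}{1+\zeta\bar y_t}\ge\frac12,\quad \tau_t=\sum_{j<t}k_j .
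\]
We call $\tau_t$ the \emph{clock}. The mean-field dynamics starts from $V_0(U)=U-\frac12+\eta$ and is given by
\begin{equation}
V_{t+1}=\Pi\,\Psi_t(V_t),\qquad \Psi_t(v)=v+k_t\big[r_t(v)+\chi_tg_t\big].
\end{equation}
Here $r_t$ and $g_t$ are computed from the law $\mu_t$ of $V_t(U)$.

\begin{proposition}\label{prop:sort}
Put $\rho=p_2\eta^2+\min(b,p_2)/16>0$, $L=\lceil8/\rho\rceil$, and $\tau_*=L^2(4/\rho+1)+2/p_2$. Let $T$ be the first step with $\tau_T\ge\tau_*$, and suppose that $k_t\le1$ for $t<T$. Then $V_T(0)\ge1/2$. Moreover, for $t\le T$ the function $V_t$ is nondecreasing, $V_t(0)\ge-1+e^{-\tau_t}/2$, and $\mu_t$ has density at most $e^{\tau_t}$ on $[-1,1)$.
\end{proposition}

The idea is to compare the voltages with their mirror images. A voltage can overtake a mirror image, but it can never fall back behind one. The two populations are therefore gradually sorted, until all voltages are positive.

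\begin{proof}
\emph{Step 1: invariants.} We prove by induction that $V_t$ is nondecreasing and that
\begin{enumerate}
\item[(I)] $V_t(0)\ge-1+e^{-\tau_t}/2$, and $V_t(U')-V_t(U)\ge e^{-\tau_t}(U'-U)$ whenever $U<U'$ and $V_t(U')<1$;
\item[(II)] $V_t(U)+V_t(U')\ge0$ whenever $U+U'\ge1-2\eta$.
\end{enumerate}
These hold at $t=0$, and (I) implies the density bound. Assume them at step $t<T$, and drop the index $t$.

If $z<V(0)$, then $\pi_+(z)=0$. If $z\ge V(0)$, then (II) gives $V(U')\ge-z$ for all $U'>1-2\eta-\pi_+(z)$, so
\[
\pi_-(z)\ge\min\{1,\pi_+(z)+2\eta\}.
\]
Thus $a\ge0$ everywhere, and $B\ge0$ by Eq.~\eqref{eq:B}.

For $V(0)\le z\le0$ we have $\pi_++\pi_-\le1$. Hence $\pi_+\le1/2$ and $a\ge2\eta$, so $B\ge4p_2\eta^2$. For $z\ge0$ we have $\pi_++\pi_-\ge1$. Hence $\pi_-\ge1/2$ and
\[
B\ge\min(b,p_2)(\pi_+^2+a^2)\ge\min(b,p_2)/8 .
\]
It follows that $g\ge\min(b,p_2)/16$. Equation~\eqref{eq:even} now gives
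\begin{equation}\label{eq:push}
\Psi(v)+\Psi(-v)\ge0\ \text{ for all }v,\qquad \Psi(v)+\Psi(-v)\ge k\rho\ \text{ if }-|v|\ge V(0).
\end{equation}
By Eq.~\eqref{eq:diff}, for $v<v'$,
\begin{equation}\label{eq:mono}
\Psi(v')-\Psi(v)\ge(1-k/2)(v'-v)\ge e^{-k}(v'-v).
\end{equation}

We have $\Psi(-1)\ge-1$ because $r(-1)\ge0$. We have $\Psi(1)\ge1$ because $\pi_+(-1)=0$ makes $r(1)=0$. So nothing is clipped at $-1$, and a voltage that reaches $1$ stays there. Together with Eq.~\eqref{eq:mono}, this proves (I) at step $t+1$.

If $v+v'\ge0$, then $\Psi(v)+\Psi(v')\ge\Psi(v)+\Psi(-v)\ge0$. Clipping at $1$ keeps this sum nonnegative, since both terms are at least $-1$. Hence \emph{a nonnegative sum of two voltages stays nonnegative}. This proves (II).

\emph{Step 2: sorting.} Call $(i,j)\in\{0,\dots,L\}^2$ a negative pair if $V(i/L)+V(j/L)<0$. By (II), negative pairs have $i+j<L$, so there are at most $L^2$ of them. By Step 1, no new ones appear.

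Choose a negative pair with $i+j$ maximal, and follow $v=V(i/L)$ and $v'=V(j/L)$ while it remains negative. The pairs $(i+1,j)$ and $(i,j+1)$ are nonnegative throughout. By (I), each of the mirror-image intervals $[v,-v']$ and $[v',-v]$ therefore has $\mu$-mass at most $1/L$.

Each of $\ell_2,\ell_3$ thus falls in a given one of these intervals with probability at most $1/L$. So $P_\pm$ increases by at most $2/L$ across either interval, and Eq.~\eqref{eq:diff} gives $r(-v)-r(v')\le4/L$. Also $v\ge V(0)$ and $-v>v'\ge V(0)$, so the second bound in Eq.~\eqref{eq:push} applies. Therefore
\[
\Psi(v)+\Psi(v')=[\Psi(v)+\Psi(-v)]-[\Psi(-v)-\Psi(v')]\ge v+v'+k\rho/2 .
\]
If either voltage is clipped, the pair stops being negative at once. Since $v+v'\ge-2$, in any case the pair stops being negative within clock time $4/\rho+1$. Repeating the argument removes all negative pairs within clock time $L^2(4/\rho+1)$. The pair $(0,0)$ then gives $V(0)\ge0$.

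\emph{Step 3: a positive margin.} Now $\pi_-(v)=1$ and $\pi_+(-v)=0$ for $v\ge0$, so $r(v)\ge p_2(1-v)/2$. Each step multiplies $1-V(0)$ by at most $e^{-kp_2/2}$. After further clock time $2/p_2$ we have $V(0)\ge1-e^{-1}>1/2$.
\end{proof}

We next check the hypothesis $k_t\le1$. For $\Gamma=0$, it is the condition $\Lambda\le2/(1+\zeta)$. In general, $k_0\le\Lambda$ and $k_{t+1}-k_t\le hs\le\Lambda$. Take $\Lambda_0=1/(4\tau_*+2)$. Before $k_t$ first exceeds $1$, it must lie in $(1/2,1]$ for at least $\lfloor1/(2\Lambda)\rfloor$ steps. These steps alone advance the clock to $\tau_*$, so the hypothesis holds.

By Lemma~\ref{lem:y}, $k_t\ge h\zeta\bar y_t/2\ge c\Lambda$. Also $k_t\ge h/2$ and $\tau_T\le\tau_*+1$. Consequently
\begin{equation}\label{eq:budget}
T\le A/\Lambda,\qquad T\Delta t\le A/d,\qquad \sum_{t<T}h\bar y_t\le H:=2(\tau_*+1)/\zeta .
\end{equation}

\subsection{Weak noise: finite instances}

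\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
We compare $v_n(t)$ with $\hat v_n(t)=V_t(U_n)$, which does not depend on the clauses or the noise realization. A hat marks a quantity evaluated at $\hat v$. Clipping does not increase distances, so Eq.~\eqref{eq:budget} gives
\begin{equation}\label{eq:memerr}
|x_m-X_m|+|y_m-Y_m|\le A/d\qquad(t\le T).
\end{equation}

Put $D_*=e^{-\tau_*-1}/8$. Suppose that the three voltages of a clause are within $D\le D_*$ of their hatted values. Then $|G-\hat G|\le D/2$ and $|R-\hat R|\le D/2+J_D$, where
\[
J_D=\hat u_1\,\one\{|\hat\ell_1-\max(\hat\ell_2,\hat\ell_3)|\le2D\}.
\]
This term accounts for the discontinuity of $R$. We claim that $\langle J_D\rangle\le AD+o(1)$.

If $\hat\ell_1\ge1-2D$, then $J_D\le D$. Otherwise, $J_D\ne0$ requires $\max(\hat\ell_2,\hat\ell_3)<1$. It also requires this maximum to exceed $-1$. Indeed, no $\hat v$ equals $-1$, so a maximum of $-1$ forces $q_2=q_3=-1$. Then $q_1=1$, and $\hat\ell_1>-1+2D$ by Proposition~\ref{prop:sort}. In the remaining case, one of $\hat\ell_2,\hat\ell_3$ lies in a given subinterval of $(-1,1)$ of length at most $4D$. The density bound makes the probability of this at most $8De^{\tau_*+1}+o(1)$, which proves the claim.

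For numbers $D_t\le D_*$ to be chosen, use three tests at each $n$ and each $t<T$:
\[
f_1=\frac{XY\hat G+(1+\zeta Y)(1-X)\hat R}{\bar y_t},\qquad f_2=\frac{YJ_{D_t}}{\bar y_t},\qquad f_3=1+\frac{Y^2}{\bar y_t^2}.
\]
These are tests by Lemma~\ref{lem:y}, and
\begin{equation}\label{eq:f1}
h\bar y_t\big[\langle f_1\rangle+o(1)\big]=\Psi_t(\hat v_n)-\hat v_n .
\end{equation}
Let $\dev_{n,t}$ be the sum of their three deviations. Apply Lemma~\ref{lem:core}(ii) with $S_0=\emptyset$ and weights proportional to $h\bar y_t$. Then $\sum_{t<T}h\bar y_t\dev_{n,t}\le3H\xi$ for every $n\in K$.

Suppose that $|v_n(t)-\hat v_n(t)|\le D_t$ throughout $K$, and fix $n\in K$. The force $F_n$ differs from $\bar y_t\sum_mf_1$ for three reasons:
\begin{itemize}
\item The memory errors~\eqref{eq:memerr} contribute at most $(A/d)\,\bar y_t\sum_mf_3$.
\item The voltage errors in clauses inside $K$ contribute at most $A\bar y_t\sum_m(D_tf_3+f_2)$.
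\item The outer clauses contribute at most $A\bar y_t(\theta d\sum_mf_3)^{1/2}$, by the Cauchy--Schwarz inequality.
\end{itemize}
Hence, for a constant $A_1$ that does not depend on $D_t,\theta$, or $\xi$,
\begin{equation}\label{eq:gron}
\big|\Delta t\,F_n-[\Psi_t(\hat v_n)-\hat v_n]\big|\le A_1h\bar y_t\big[D_t+\sqrt\theta+d^{-1}+\dev_{n,t}+o(1)\big].
\end{equation}

Now choose
\[
D_0=D_*e^{-A_1H},\qquad D_t=D_0\prod_{j<t}(1+A_1h\bar y_j)\le D_* .
\]
Take $\theta,\xi$, and $1/d$ so small that $A_1H[\sqrt\theta+d^{-1}+3\xi+o(1)]\le D_0$. Summing Eq.~\eqref{eq:gron} over the steps gives, by induction,
\[
|v_n(t)-\hat v_n(t)|\le D_0+\sum_{j<t}A_1h\bar y_jD_j=D_t\qquad(n\in K,\ t\le T).
\]

Thus $v_n(T)\ge1/2-D_*\ge1/4$ on $K$. Every clause has an unnegated literal, so only outer clauses can be unsatisfied. Taking $\theta\le\nu/6$ proves the first assertion. For $d\ge A\log N$ the core contains all variables, which proves the second.
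\end{proof}

\subsection{Strong noise: period-two locking}

Suppose that the three voltages of a clause equal $\pm1$. The clause then exerts a force on its variable $n$ in only two cases.
\begin{itemize}
\item If all three literals are false, the clause \emph{opposes} $n$. It pushes $v_n$ toward $-v_n$ with strength
\begin{equation}\label{eq:opp}
xy+(1+\zeta y)(1-x)\ \ge\ \max\{1,\ y[\zeta+(1-\zeta)x]\}.
\end{equation}
\item If the literal of $n$ is the only true one, the clause \emph{supports} $n$. It holds $v_n$ in place with strength $xy$.
\end{itemize}
In a nearly unbiased assignment the two cases are almost equally common. We show that the opposing clauses win at every step.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $\sigma_n=\operatorname{sgn}v_n(0)$ and $\sigma^t=(-1)^{t-1}\sigma$. A fraction $\frac12+\eta+o(1)$ of the $\sigma_n$ are positive. Under either of $\pm\sigma$, a clause containing $n$ therefore opposes $n$ with probability $\frac18+O(b+\eta)+o(1)$. The same estimate holds for support. Put $A_2=2(\alpha+\beta)$, and take $\Delta_*\le1/(2A_2)$.

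\emph{Step 1: comparison memories.} Fix $t\ge1$. For each clause, define three processes using that clause's own noise and a prescribed sequence $C(j)$:
\begin{itemize}
\item $x^0$ follows Eq.~\eqref{eq:x} with $C\equiv0$;
\item $y^+$ follows Eq.~\eqref{eq:y} with $C\equiv1$;
\item $y^-$ follows Eq.~\eqref{eq:y} with $C(j)=1$ if $j\ge1$ and $t-j$ is even, and $C(j)=0$ otherwise.
\end{itemize}
Both memory updates are nondecreasing in the memory and in $C$. Hence $x\ge x^0$ and $y,y^-\le y^+$. Also $x^0\le X$, so $\E x^0\le1/2$.

Suppose that the variables of a clause equal $\sigma^j$ at steps $j=1,\dots,t$. If the clause opposes $n$ at step $t$, its values of $C$ since step $1$ are those used for $y^-$. So $y\ge y^-$, and its strength is at least $y^-[\zeta+(1-\zeta)x^0]$.

If the clause supports $n$, then $C=0$ at steps $1,\dots,t$. Updates with $C=0$ do not increase distances, so only step $0$ can separate its memories from those driven by $C\equiv0$. Thus $x\le x^0+2\beta\Delta t$ and $y\le y^-+\alpha\Delta t$. Its strength is at most $y^-(x^0+A_2\Delta t)$.

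\emph{Step 2: the oscillation persists.} For $1\le t\le e^{cd}$, with $c$ small, use the tests
\[
f=\frac{y^-}{\kappa_t}\Big\{\one_{\rm opp}\,[\zeta+(1-\zeta)x^0]-\one_{\rm sup}\,[x^0+A_2\Delta t]\Big\},\qquad f'=\Big(\frac{y^+}{\kappa_t}\Big)^2 .
\]
The indicators record opposition and support under $\sigma^t$. The processes $x^0$ and $y^-$ are independent of each other and of these indicators. By Lemma~\ref{lem:y},
\[
\langle f\rangle\ge\frac{\E y^-}{\kappa_t}\Big[\frac\zeta8(1-\E x^0)-O(\Delta t+b+\eta)-o(1)\Big]\ge2c_1
\]
once $\Delta_*$ and $b_*$ are small. Here $c_1>0$ depends only on the machine parameters. Also $\langle f'\rangle\le A$.

Apply Lemma~\ref{lem:core}(i) to these tests and to the test $f_1$ at $t=0$. Take $\xi\le c_1/2$ and $S_0=\{n:|v_n(0)|<\theta/500\}$. Suppose that the core has followed $\sigma^j$ at steps $1,\dots,t$, and let $n\in K$.

By Step 1, a clause inside $K$ contributes at least $\kappa_tf$ to $-\sigma^t_nF_n$. An outer clause contributes at least $\kappa_tf-4y^+$, whatever its other variables have done. By the Cauchy--Schwarz inequality,
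\[
-\sigma_n^tF_n\ge\kappa_t\Big[\sum_mf-4\Big(\theta d\sum_mf'\Big)^{1/2}\Big]\ge\kappa_td\,\Big[\frac32c_1-A\sqrt\theta\Big]\ge c_1\kappa_td ,
\]
where we fix $\theta\le10^{-3}$ small enough for the last inequality. The displacement before clipping is at least $c_1\Lambda$. If $\Lambda_1\ge2/c_1$, it follows that $v_n(t+1)=\sigma_n^{t+1}$.

\emph{Step 3: the oscillation starts.} At $t=0$ we have $P_\pm(z)=\frac12(\frac12+z)^2+O(b+\eta)$ for $|z|\le\frac12+\eta$, and $B=O(b+\eta)$ everywhere. Therefore
\[
g_0=O(b+\eta),\qquad r_0(v)=v(3-4v^2)/8+O(b+\eta)
\]
on the range of the initial voltages. Equation~\eqref{eq:f1} gives, for $n\in K$,
\[
\sigma_n\Delta t\,F_n\ge h\bar y_0\big[\zeta|v_n(0)|/8-O(b+\eta)-\xi-o(1)\big].
\]
Since $n\notin S_0$, we can decrease $b_*$ and $\xi$ so that the right side is at least $c\theta\Lambda$. For large $\Lambda_1$ this exceeds $1$, so $v_n(1)=\sigma_n$. Induction using Step 2 proves Eq.~\eqref{eq:lock}.

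\emph{Step 4: the remaining assertions.} W.h.p.\ each of $\pm\sigma$ violates $[\frac18+O(b+\eta)+o(1)]M$ clauses. At most $6\theta M$ of them are outer, which leaves at least $M/10$.

If $\Gamma=0$, the comparison memories are deterministic. Every $f$ and $f'$ is then a linear combination, with bounded coefficients, of five fixed indicators. These record that the clause contains $n$, and that it opposes or supports $n$ under $\pm\sigma$. Using these five as tests, with a smaller $\xi$, covers all $t$ at once.

Finally, almost surely no two literals of a clause are tied at $t=0$. The initial force is then continuous near $v(0)$, so the strict inequality in Step 3 survives small perturbations. Steps 1 and 2 hold for arbitrary values of $C_m(0)$ and arbitrary motion outside $K$. The trajectory of the core is therefore unchanged.
\end{proof}

\subsection{Failure without chaos}

Theorem~\ref{thm:main}(b) says nothing about the variables outside the core. Without physical noise, we can also exhibit oscillations in which every variable takes part. Part (a) below uses the Boolean initial condition of Ref.~\onlinecite{SZD}.

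\begin{theorem}\label{thm:orbit}
Let $\Gamma=0$, $b\le1/100$, and $d\ge A\log N$ for a large constant $A$.

\emph{(a)} Start from a uniformly random $v(0)\in\{\pm1\}^N$, with $x_m=1/2$ and $y_m=1$. W.h.p., for every $\Delta t\ge40/d$, we have $v(t)=(-1)^tv(0)$ for all $t$.

\emph{(b)} Suppose that $x_*=(1+\epsilon)\gamma/(1-\gamma)-\epsilon$ is positive, as it is for the parameters of Refs.~\onlinecite{BPD} and~\onlinecite{N}, and that
\begin{equation}\label{eq:range}
\frac4{x_*\ym}\le\Delta t<\frac{1-2\gamma}{\beta\gamma(1-\gamma)} .
\end{equation}
W.h.p., for $(1-o(1))2^N$ assignments $\sigma$, the machine has a non-solving period-two orbit with voltages $\pm\sigma$. The twice-iterated update map is constant near each point of this orbit. The orbit is thus an attractor, and all its Lyapunov exponents equal $-\infty$.
\end{theorem}

\begin{proof}
Let $\sigma$ be uniformly random. By Chernoff's bound, w.h.p.\ the numbers of opposing and supporting clauses of every variable, under both $\sigma$ and $-\sigma$, are within $2\%$ of $d/8$.

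(a) While all variables alternate, a supporting clause has always had $C=0$, so $xy\le1/2$. By Eq.~\eqref{eq:opp}, the net opposing force is at least $(0.98-0.51)d/8>d/20$. For $\Delta t\ge40/d$, every variable flips again.

(b) By Markov's inequality, w.h.p.\ the counts above hold for a fraction $1-o(1)$ of all assignments. Fix such a $\sigma$, and put
\[
x_1=1-\beta\gamma\Delta t(1+\epsilon)>x_*,\qquad y_1=\ym-\alpha\delta\Delta t\ge\ym/2 .
\]
Consider the state with $v=\sigma$ and the following memories. Clauses violated by $\sigma$ have $(x_1,y_1)$, clauses violated by $-\sigma$ have $(1,\ym)$, and all other clauses have $(0,1)$.

Every variable lies in a clause of the first class. The gradient-like term of that clause alone gives a displacement $\Delta t\,x_1y_1>2$. All other terms from this class push in the same direction. The forces from the other two classes vanish at this state and are continuous there, because $|R|\le C_m$. So every nearby state is mapped exactly to $v=-\sigma$.

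The upper bound in Eq.~\eqref{eq:range} is equivalent to $(1-\beta\gamma\Delta t)(1+\beta(1-\gamma)\Delta t)>1$. Together with $\delta<1/2$, it shows that the memories of the first class strictly overshoot and are clipped to $(1,\ym)$. Those of the third class strictly undershoot and are clipped to $(0,1)$. Those of the second class move to $(x_1,y_1)$.

The image is thus the corresponding state for $-\sigma$, and the orbit has period two. After one step, a small perturbation survives only in the memories of the second class. The next step clips it away.
\end{proof}

\section{Discussion}\label{sec:disc}

The proofs explain why the two kinds of noise act alike at high density. A voltage moves by about $d\,\Delta t\,y$ in one step. Numerical noise increases $\Delta t$. Physical noise increases the mean of $y$, because its fluctuations are cut off from below at $y=1$. When the displacement is small, the mean-field update preserves order and sorting succeeds. When it is large, the machine locks. In particular, the damage done by physical noise in this regime is an effect of discretization: for any fixed $\Gamma$, Theorem~\ref{thm:main}(a) applies to every sufficiently small step.

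Our results also qualify the interpretation in Ref.~\onlinecite{N}. In the unsolvable phase, at least $99\%$ of the voltages are completely insensitive to small changes of the initial voltages. Theorem~\ref{thm:orbit}(b) goes further and gives failure with no positive Lyapunov exponent. Its attractors exist for time steps down to order $1/M$, far inside the solvable phase. Thus, although the forward Euler method creates no spurious fixed points~\cite{ZD}, it creates exponentially many spurious two-cycles. Such coexistence is characteristic of a first-order transition.

Three questions remain open. First, we do not control the window $\Lambda_0<\Lambda<\Lambda_1$. Chaos may occur there, and we have not proved that there is a single sharp threshold or determined its order. Second, our density constants are large, so the theorems do not reach the ratios $M/N=4.3$ and $7$ simulated in Ref.~\onlinecite{N}. They also do not cover adaptive time steps. Third, we have not proved solvability at $b=\eta=0$, where the machine must break the symmetry by itself. Dense planted instances with a bias are easy for other algorithms too, so Theorem~\ref{thm:main}(a) describes the dynamics of the DMM and does not show a computational advantage.

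\section{Conclusions}\label{sec:concl}

We have proved that the DMM for 3-SAT undergoes a noise-induced solvable-unsolvable transition on weakly biased planted instances of high clause density. Within constant factors, its location is $d\,\Delta t\,(1+\Gamma\sqrt{\Delta t})\asymp1$ for both numerical and physical noise. Below the transition, the voltages sort themselves into the planted solution. Above it, they lock into a period-two oscillation, and no chaos is needed to keep them from a solution.

\appendix

\section{Growth of the long-term memory}

\begin{proof}[Proof of Lemma~\ref{lem:y}]
Including the initial disturbance, $y(t)$ is obtained from the value $1$ by $t+1$ clipped increments. Let $W_j$ be the sum of the last $j$ Gaussians, with $W_0=0$. Looking back to the last visit to $1$ gives
\[
y(t)\le1+\alpha t\Delta t+s\max_{j\le t+1}W_j .
\]
By L\'evy's inequality, the maximum exceeds $z\sqrt{t+1}$ with probability at most $2e^{-z^2/2}$. Since also $y(t)\le\ym$, the ratio $y(t)/\kappa_t$ exceeds $1+z$ with at most this probability. This proves the exponential bound.

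For the mean, put $c_0=\frac12-\delta$. Any $j$ consecutive increments have total drift at least
\[
\alpha\Delta t\,(c_0j-2)\ge c_0\alpha j\Delta t-\tfrac12 .
\]
Let $J\le t+1$ be the largest integer with $s\sqrt J\le\ym/4$. We have $J\ge1$ because $s\le M$. Consider the event that $W_J\ge\sqrt J$ and $\min_{j\le J}W_j\ge-2\sqrt J$. By L\'evy's inequality, its probability is at least $\Pr(Z\ge1)-2\Pr(Z\ge2)>1/10$.

On this event, suppose first that $y$ equals $\ym$ after one of the last $J$ increments. Looking back to the last such time gives $y(t)\ge\ym-\frac12-2s\sqrt J\ge\ym/3$. Otherwise none of these increments is clipped from above, and
\[
y(t)\ge\tfrac12+c_0\alpha J\Delta t+s\sqrt J .
\]
Either $J=t+1$ or $s\sqrt J\ge\ym/6$. In every case $y(t)\ge c\kappa_t$.
\end{proof}

\section{Construction of the core}

\begin{proof}[Proof of Lemma~\ref{lem:core}]
Fix a set $S$ of variables. Choose one test $f_n$ and one sign for each $n\in S$, and put $Q=\sum_{n\in S}\pm f_n$. On a given clause, at most three terms are nonzero. Let $\psi(z)=e^z-1-z$ and $0<\lambda\le1/(3A_0)$. Convexity and the power series of $\psi$ give
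\[
\psi(\lambda Q)\le\frac13\sum_{n\in S}\psi(3\lambda|f_n|)\le3\lambda^2A_0^2\sum_{n\in S}\psi(|f_n|/A_0).
\]
A clause contains $n$ with probability $3/N$, so $\E\psi(\lambda Q)\le9\lambda^2A_0^2|S|/N$. Now use $\E e^{\lambda(Q-\E Q)}\le\exp\E\psi(\lambda Q)$, multiply over the $M$ clauses, and sum over the signs. This gives
\[
\E\exp\Big(\lambda d\sum_{n\in S}\dev f_n\Big)\le2^{|S|}\exp\big(3\lambda^2A_0^2d|S|\big).
\]
By Jensen's inequality, the same bound holds when each deviation is replaced by a convex combination of deviations.

Take $\lambda=\xi/(6A_0^2)$ and $c=\xi^2/(48A_0^2)$. Apply Markov's inequality and, in case (i), a union bound over the choices of tests. For large $d$, the probability that no variable of $S$ is good is at most $e^{-cd|S|}$. A union bound over at most $2^N$ sets shows that w.h.p.\ at most $\theta N/200$ variables are bad. If $d\ge(2/c)\log N$, then w.h.p.\ none is bad.

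Remove the bad variables and $S_0$. Then repeatedly remove any variable that lies in more than $\theta d$ clauses containing an already removed variable. Let $K$ be the set that remains.

Suppose that this process makes $n_0=\lceil\theta N/100\rceil$ further removals. At that moment the removed set $S$ has at most $2n_0$ variables. Each clause has been counted at most twice, so at least $\theta dn_0/2$ clauses have two or more variables in $S$.

For a fixed set of this size, the number of such clauses is binomial with mean at most $d|S|^2/N\le\theta dn_0/20$, for large $N$. It reaches $\theta dn_0/2$ with probability at most $(e/10)^{\theta dn_0/2}$. This is $o(2^{-N})$ when $d$ is large. So w.h.p.\ the process stops earlier, and $|K|\ge(1-\theta)N$.

Finally, a fixed set of at most $\theta N$ variables meets at most $3\theta M$ clauses on average. By Chernoff's bound, it meets more than $6\theta M$ with probability at most $e^{-\theta M}$, which is also $o(2^{-N})$ for large $d$. This bounds the number of outer clauses.
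\end{proof}

\begin{thebibliography}{99}
\bibitem{TD} F. L. Traversa and M. Di Ventra, ``Polynomial-time solution of prime factorization and NP-complete problems with digital memcomputing machines,'' Chaos \textbf{27}, 023107 (2017).
\bibitem{BPD} S. R. B. Bearden, Y. R. Pei, and M. Di Ventra, ``Efficient solution of Boolean satisfiability problems with digital memcomputing,'' Sci. Rep. \textbf{10}, 19741 (2020).
\bibitem{ZD} Y.-H. Zhang and M. Di Ventra, ``Directed percolation and numerical stability of simulations of digital memcomputing machines,'' arXiv:2102.03547 (2021).
\bibitem{N} D. C. Nguyen, T. Chetaille, Y.-H. Zhang, Y. V. Pershin, and M. Di Ventra, ``On the solvable-unsolvable transition due to noise-induced chaos in digital memcomputing,'' arXiv:2506.14928 (2025).
\bibitem{PZD} D. Primosch, Y.-H. Zhang, and M. Di Ventra, ``Self-averaging of digital memcomputing machines,'' arXiv:2301.08787 (2023).
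\bibitem{SZD} C. Sipling, Y.-H. Zhang, and M. Di Ventra, ``Phase-space engineering and collective dynamics in memcomputing,'' arXiv:2506.10149 (2025).
\bibitem{B} W. Barthel, A. K. Hartmann, M. Leone, F. Ricci-Tersenghi, M. Weigt, and R. Zecchina, ``Hiding solutions in random satisfiability problems: A statistical mechanics approach,'' Phys. Rev. Lett. \textbf{88}, 188701 (2002).
\bibitem{GO} E. Goles and J. Olivos, ``Periodic behaviour of generalized threshold functions,'' Discrete Math. \textbf{30}, 187 (1980).
\bibitem{MW} C. M. Marcus and R. M. Westervelt, ``Dynamics of iterated-map neural networks,'' Phys. Rev. A \textbf{40}, 501 (1989).
\bibitem{OKH} N. Onizawa, S. Koshita, and T. Hanyu, ``Finite-time observability of oscillatory instabilities in synchronous p-bit dynamics,'' arXiv:2603.25910 (2026).
\bibitem{AK} N. Alon and N. Kahale, ``A spectral technique for coloring random 3-colorable graphs,'' SIAM J. Comput. \textbf{26}, 1733 (1997).
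\bibitem{FMV} U. Feige, E. Mossel, and D. Vilenchik, ``Complete convergence of message passing algorithms for some satisfiability problems,'' arXiv:0812.0147 (2008).
\bibitem{BS} A. A. Bulatov and E. S. Skvortsov, ``Phase transition for local search on planted SAT,'' arXiv:0811.2546 (2008).
\bibitem{R} J. Reygner, ``Long time behaviour and mean-field limit of Atlas models,'' arXiv:1705.08140 (2017).
\end{thebibliography}

\end{document}
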